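\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{fact*}{Fact}
\newtheorem*{remark*}{Remark}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\SH}{\mathcal{S}(\boldsymbol{H})}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\re}{\operatorname{Re}}

\title{An elementary calculation of the spectrum\\ in the cone model of the hydrogen atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernstein and Subag model the hydrogen atom by a family of differential
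operators acting on a Schwartz space of functions on the light cone. Their main
theorem says that the spectrum of this family is the usual hydrogen spectrum on
the upper half cone and is $(0,\infty)$ on the lower half cone.

We give a short elementary proof, valid in every even dimension $n\geq4$. We
show that for $\re z>0$ the products of $e^{-zr}$ with polynomials are dense in
the Schwartz space of a half cone. On these functions the operator of energy
$-z^2$ is triangular, which settles all non-real and negative energies at once.
The same dense subspaces handle the remaining energies and identify the solution
spaces with the spaces of regular Coulomb wave functions.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}
In the usual quantum mechanics of the hydrogen atom, the admissible energies
form the spectrum of the operator $H_{phys}=-\Delta-\kappa/r$ on $L^2(\R^3)$,
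where $\kappa>0$. They are the numbers $-\kappa^2/(2m)^2$ with $m\geq 1$ an
integer, together with the half-line $[0,\infty)$.

In \cite{BS}, Bernstein and Subag replace $\R^3$ by the null cone of a
Lorentzian quadratic space, and replace $H_{phys}$ by a family
$S_\kappa(\lambda)$ of algebraic differential operators on the cone, the
\textit{Schr\"odinger family}. The group $O(4,2)$ acts on the space $\bH$ of
square integrable functions on the cone, and its smooth vectors form the
\textit{Schwartz space} $\SH=\SH_+\oplus\SH_-$, with one summand for each half
cone. A complex number $\lambda$ is in the spectrum if some nonzero continuous
functional vanishes on the image of $S_\kappa(\lambda)$. The main theorem of
\cite{BS} calculates this spectrum in $\SH_+$ and in $\SH_-$.

The difficulty is that the Schwartz space is defined indirectly. The proof in
\cite{BS} overcomes it by determining every $SO(3)$-isotypic component of
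$\SH_\pm$. This uses the branching law to $SL_2(\R)\times SO(3)$, the
Casselman--Wallach theorem, and the description of smooth vectors in the
Kirillov model. Non-real $\lambda$ are excluded by Casselman's submodule theorem
and a monodromy calculation in the principal series. For real $\lambda$ the
operator is conjugated to one of three normal forms, and in two of them the
functionals supported at the vertex have to be analyzed.

The purpose of this paper is to prove the theorem without these tools. Our
starting point is that a dense subspace suffices for testing a continuous
functional, and that \emph{the dense subspace may depend on $\lambda$}. Write
$\lambda\notin[0,\infty)$ as $-z^2$ with $\re z>0$. On the functions $e^{-zr}p$,
with $p$ a polynomial on the cone, $S_\kappa(\lambda)$ is triangular. The group
permutes these spaces of functions transitively as $z$ runs over the right
half-plane, so their density has to be checked only for $z=1$. There it follows
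from a Fourier expansion along a circle subgroup.

We end this overview with the sources of the ideas we use. The triangular form
obtained by removing an exponential factor is the classical polynomial method
for bound states; see, e.g., \cite[Sec.~3.5]{Turbiner}. Changing a real $z$ by a
dilation is the ``tilting'' of Barut and Kleinert \cite{BK}, and Meng
\cite{Meng} calculated the discrete spectrum in a closely related model on the
cone. For $z=1$ our dense subspace is, up to a dilation, the known space of
$K$-finite vectors, which Kobayashi and Mano describe by Laguerre polynomials
\cite[Prop.~3.2.1]{KM07}. We do not use their result, and prove the density
directly. Pairing a solution with $e^{-zr}$ to get a first order equation in $z$
is a form of Laplace's method. It is familiar from the analytic representations
of Paul \cite{Paul}, and from Brif's treatment \cite{Brif} of normalizable
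eigenvectors of elements of the complexification of $\mathfrak{su}(1,1)$. The
virial identity, the moment argument and the energy estimate that appear below
are textbook devices. Our contribution is to show that these elementary
calculations control all continuous functionals on $\SH_\pm$, for all complex
$\lambda$. The sequel \cite{BS2} studies algebraic properties of the
Schr\"odinger family, and we know of no earlier proof of the theorem other than
the one in \cite{BS}.

\subsection{Structure of the paper and main results}
Throughout, the quadratic space has even dimension $n\geq4$, the constant
$\kappa$ is positive, and $\N_0=\Z_{\geq0}$. The hydrogen atom is the case $n=4$.

\subsubsection{The model}
In Section \ref{model} we recall the definitions and list the properties of the
representation that we take from its construction. We then write the
Schr\"odinger family on a half cone, and calculate its action on $e^{-zr}\cO$,
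where $\cO$ is the algebra of polynomial functions on the half cone.

\subsubsection{Dense subspaces}
In Section \ref{dense} we prove the following statement.
\begin{proposition*}
If $\re z>0$, then $e^{-zr}\cO$ is a dense subspace of $\SH_\pm$.
\end{proposition*}

\subsubsection{The spectrum}
In Section \ref{spectrum} we deduce the main result. For $n=4$ it is
\cite[Thm.~7.2.1]{BS}.
\begin{theorem*}
The spectrum of the Schr\"odinger family is given by
\[
\Spec_{\SH_\pm}\{S_\kappa\}=
\begin{cases}
\left\{-\dfrac{\kappa^2}{(2d+n-2)^2}\;\middle|\; d\in\N_0\right\}\cup[0,\infty), & +\\[3mm]
(0,\infty), & -.
\end{cases}
\]
\end{theorem*}
In Subsection \ref{solspaces} we also determine the $SO(n-1)$-isotypic
components of the solution spaces. This recovers the multiplicities of
\cite[Prop.~7.2.6]{BS}, and shows that every solution in such a component is
integration against a regular Coulomb wave function.

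\subsubsection{Concluding remarks}
Apart from the construction of the representation, which is needed in order to
state the theorem, the proof uses linear algebra, Fourier series and integrals,
Green's formula and two ordinary differential equations. A decomposition into
spherical harmonics is needed only for the multiplicities. Two auxiliary results
of \cite{BS} are neither used nor reproved here: the exact description of the
isotypic components of $\SH_\pm$, and the reality of the spectrum in arbitrary
admissible representations of $SL_2(\R)$.

\section{The model}\label{model}
In this section we recall the model of \cite{BS} in coordinates and record the
identity on which the proof rests.

\subsection{The main ingredients}
\subsubsection{The cone and the Hilbert space}
Let $(\mathcal V,q)$ be a Lorentzian quadratic space of dimension $n$, and let
$w\in\mathcal V^*$ have norm $-1$. We complete $w$ to linear coordinates
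$(x,w)\in\R^{n-1}\times\R$ in which $q=|x|^2-w^2$. We put $r=|x|$ and let
$\Delta$ be the Laplacian in $x$.

The cone $q=0$ with its vertex removed is denoted by $C_0(\R)$. It is the union
of the half cones $C_\pm(\R)=\{w=\pm r\neq0\}$, and $x$ identifies each of them
with $\R^{n-1}\setminus\{0\}$. The invariant measure is $dx/2r$. The Hilbert
space of the model is
\[
\bH=\bH_+\oplus\bH_-,\qquad \bH_\pm=L^2\bigl(C_\pm(\R),dx/2r\bigr).
\]
Inner products are linear in the first variable.

\subsubsection{The Schwartz space}\label{facts}
The differential operators
\[
h=2\Bigl(\sum_j x_j\partial_{x_j}+w\partial_w\Bigr)+n-2,\qquad
\Psi=w(\Delta-\partial_w^2)+h\,\partial_w
\]
restrict to the cone. In \cite{BS} the second one is denoted by $\Psi^Q(w)$.

Let $\pi$ be the unitary representation of $G\simeq O(n,2)$ on $\bH$ constructed
by Kobayashi and {\O}rsted \cite[Thm.~4.9]{KO}, and let $G_0$ be the identity
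component of $G$. By definition, $\SH$ is the space of smooth vectors of $\pi$,
and $\SH_\pm=\SH\cap\bH_\pm$. We use the following basic description of $\pi$;
see \cite[Secs.~1.3, 2.2, 2.4]{KM07} and \cite[Secs.~2.3, 2.5]{KM11}.

\begin{fact*}\leavevmode
\begin{enumerate}
\item $C_c^\infty(C_0(\R))\subset\SH\subset C^\infty(C_0(\R))$.
\item The group $\pi(G_0)$ preserves $\bH_\pm$. It contains the rotations of
$x$ and the multiplications by $e^{isw}$, $s\in\R$. A one-parameter subgroup of
$G_0$ acts by the dilations $\varphi(v)\mapsto a^{(n-2)/2}\varphi(av)$, $a>0$.
\item A basis of $\operatorname{Lie}(G)$ acts on $\SH$ by homogeneous
differential operators on the cone. Among them are the multiplications by $ix_j$
and the operators $iw,\ h,\ i\Psi$. The last three come from a standard
$\mathfrak{sl}_2$-triple $E,H,F$.
\end{enumerate}
\end{fact*}

As in any unitary representation, $\SH$ is a Fr\'echet space with seminorms
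$\|D\varphi\|$, where $D$ runs over the monomials in the operators of (3). The
group acts on $\SH$ by topological automorphisms with smooth orbit maps, and
$\operatorname{Lie}(G)$ acts by continuous skew-symmetric operators. Since $G$
is a matrix group, the triple integrates to a homomorphism $SL_2(\R)\to G_0$. In
particular, $\exp\theta(E-F)$ is $2\pi$-periodic in $\theta$.

\subsubsection{The Schr\"odinger family and its spectrum}
\begin{defn*}[\cite{BS}]
The \textit{Schr\"odinger family} is
$S_\kappa(\lambda)=\Psi+\kappa+\lambda w$, $\lambda\in\C$. A \textit{solution}
for $\lambda$ in $\SH_\pm$ is a continuous conjugate-linear functional $\eta$ on
$\SH_\pm$ such that $\eta\circ S_\kappa(\lambda)=0$. The \textit{spectrum}
$\Spec_{\SH_\pm}\{S_\kappa\}$ is the set of $\lambda$ for which the space
$\Sol(\lambda)$ of solutions is nonzero.
\end{defn*}

\subsection{The Schr\"odinger family on a half cone}\label{half}
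From now on we fix a sign, put
\[
W=\SH_\pm,\qquad c=\pm\kappa,\qquad T=\pm S_\kappa(\lambda),
\]
and regard functions on $C_\pm(\R)$ as functions of $x$. Applying $h$ and $\Psi$
to functions that do not depend on $w$, we find
\[
h=2r\partial_r+n-2,\qquad \Psi=\pm r\Delta,\qquad T=r\Delta+\lambda r+c .
\]
Thus $r$ and $r\Delta$ are symmetric on $W$, and $h$ is skew-symmetric.

For $z\in\C$ put $M_z=zh-r\Delta$. For every smooth function $p$ on
$\R^{n-1}\setminus\{0\}$, the Leibniz rule gives
$r\Delta(e^{-zr}p)=e^{-zr}(z^2r-M_z)p$. Hence
\begin{equation}\label{key}
\boxed{\,T(e^{-zr}p)=e^{-zr}\bigl((z^2+\lambda)\,r+c-M_z\bigr)p.\,}
\end{equation}

Let $\cO=\bigoplus_{d\geq0}\cO_d$ be the algebra of functions generated by
$x_1,\dots,x_{n-1}$ and $r$, graded by homogeneity. Each $\cO_d$ is nonzero and
finite-dimensional. We put $\cO_{-1}=0$.

\begin{lemma*}
The operator $r\Delta$ maps $\cO_d$ into $\cO_{d-1}$. For $z\neq0$ the operator
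$M_z$ is diagonalizable on $\cO$, with eigenvalues $z(2d+n-2)$, $d\in\N_0$.
Taking the component of degree $d$ maps the $d$-th eigenspace isomorphically
onto $\cO_d$.
\end{lemma*}

\begin{proof}
We have $\cO=\C[x]+r\C[x]$ and $r\Delta(rp)=r^2\Delta p+hp$, which gives the
first assertion. Therefore $M_z$ is block triangular on
$\cO_0\oplus\dots\oplus\cO_d$, and its diagonal blocks are the distinct scalars
$z(2j+n-2)$, $0\leq j\leq d$. The other assertions follow.
\end{proof}

\section{Dense subspaces of the Schwartz space}\label{dense}
In this section we prove the density statement that takes the place of an
explicit description of $W$. We put $U_z=e^{-zr}\cO$.

\begin{proposition*}
If $\re z>0$, then $U_z$ is a dense subspace of $W$.
\end{proposition*}

\begin{proof}
Write $z=a+ib$. Dilation by $a$ followed by multiplication by $e^{-ibr}$ is an
automorphism of $W$ and carries $U_1$ onto $U_z$. So we may take $z=1$.

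\textbf{Step 1: weight vectors.} Consider the operators $N=r-r\Delta$ and
$L=2r+h-N$ on $W$. They commute with rotations and satisfy
\begin{equation}\label{NL}
N(e^{-r}p)=e^{-r}M_1p,\qquad L(e^{-r}p)=e^{-r}\,r\Delta p .
\end{equation}
Since $[h,r\Delta]=-2r\Delta$, we have $[N,L]=-2L$. For $k\in\Z$ let $W_k$ be
the kernel of $N-k$ in $W$. These spaces are mutually orthogonal, and
$LW_k\subset W_{k-2}$. Hence for $v\in W_k$
\[
k\|v\|^2=\re\langle (N+L)v,v\rangle=\re\langle(2r+h)v,v\rangle=2\langle rv,v\rangle,
\]
so $W_k=0$ for $k\leq0$.

The element $E-F$ acts by $\pm iN$. For $v\in W$, the $W$-valued function
$\theta\mapsto\pi(\exp\theta(E-F))v$ is smooth and $2\pi$-periodic, so its
Fourier series converges in $W$. At $\theta=0$ this gives
\begin{equation}\label{fourier}
v=\sum_{k>0}v_k,\qquad v_k\in W_k .
\end{equation}

\textbf{Step 2: $U_1\subset W$.} By orthogonality the expansion \eqref{fourier}
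is unique, so the components of a radial function are radial. As $W$ contains
nonzero radial test functions, there is a smallest $k$ for which $W_k$ contains
a nonzero radial function $e^{-r}p$. By minimality $L(e^{-r}p)=0$, that is,
$\Delta p=0$. Thus $p=\alpha+\beta r^{3-n}$. The radial part of the measure is a
multiple of $r^{n-3}dr$, and $\int_0^1r^{3-n}dr=\infty$. Square integrability
therefore forces $\beta=0$, and $e^{-r}\in W$. Since $W$ is stable under
multiplication by $x_j$ and $r$, it contains $U_1$.

\textbf{Step 3: $U_1$ is dense in $\bH_\pm$.} Let $\varphi\in\bH_\pm$ be
orthogonal to $U_1$. By the Cauchy--Schwarz inequality,
$\varphi e^{-\delta r}/r\in L^1(dx)$ for every $\delta>0$. Hence the Fourier
transform of $\varphi e^{-r}/r$ extends holomorphically to the tube
$|\operatorname{Im}\xi|<1$. Its derivatives at $0$ are multiples of the inner
products of $\varphi$ with elements of $e^{-r}\C[x]$, so they all vanish. Thus
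the Fourier transform is zero, and $\varphi=0$.

\textbf{Step 4: $U_1$ is dense in $W$.} By \eqref{NL} and Lemma \ref{half},
$U_1$ is the sum of the spaces $U_1\cap W_k$, and each of them is
finite-dimensional. A vector of $W_k$ that is orthogonal to $U_1\cap W_k$ is
then orthogonal to all of $U_1$, so it is zero by Step 3. Hence $W_k\subset U_1$
for every $k$, and \eqref{fourier} finishes the proof.
\end{proof}

\section{Spectrum of the Schr\"odinger family}\label{spectrum}
In this section we check that the usual wave functions of non-negative energy
define solutions, prove the theorem, and then describe the solution spaces.

\subsection{The physical solutions}\label{phys}
A continuous function $\psi$ on the half cone with $|\psi|\leq A(1+r)^m$, for
some $A>0$ and $m\in\N_0$, defines a continuous conjugate-linear functional on
$W$ by
\[
\eta_\psi(\varphi)=\int\psi\,\overline{\varphi}\,\frac{dx}{2r}
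=\bigl\langle(1+r)^{-m-n}\psi,\ (1+r)^{m+n}\varphi\bigr\rangle .
\]
Since $W$ contains the test functions, $\eta_\psi\neq0$ whenever $\psi\neq0$.

Let $\cY^\ell\subset\C[x]$ be the space of harmonic homogeneous polynomials of
degree $\ell$. (For the theorem only $\ell=0$ is needed.) For
$0\neq P\in\cY^\ell$, the differential equation $T(u(r)P)=0$ is equivalent to
\begin{equation}\label{radial}
ru''+bu'+(c+\lambda r)u=0,\qquad b=2\ell+n-2 .
\end{equation}
A power series $\sum_{j\geq0}a_jr^j$ solves \eqref{radial} if and only if
\[
(j+1)(j+b)\,a_{j+1}=-c\,a_j-\lambda a_{j-1}\qquad(j\geq0,\ a_{-1}=0).
\]
This recursion determines the series from $a_0$, and shows that its coefficients
decay faster than any geometric sequence. We denote by $u_\ell$ the resulting
entire function with $a_0=1$. The functions $u_\ell(r)P$ are the \textit{regular
Coulomb wave functions}.

\begin{lemma*}
Assume that $\lambda>0$, or that $\lambda=0$ and $c>0$. Then for every
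$P\in\cY^\ell$ the function $\psi=u_\ell(r)P$ has polynomial growth, and
$\eta_\psi\in\Sol(\lambda)$.
\end{lemma*}

\begin{proof}
The function $u=u_\ell$ is real. Put $g=\lambda+c/r$ and
$\mathcal E=(u')^2+gu^2$. For large $r$ our assumption gives $g\geq|c|/r$, and
then by \eqref{radial}
\[
\mathcal E'=-\frac{2b}{r}(u')^2-\frac{c}{r^2}u^2\leq\frac{gu^2}{r}\leq\frac{\mathcal E}{r}.
\]
Thus $\mathcal E=O(r)$ at infinity, and so $u$ and $u'$ are $O(r)$. Hence $\psi$
and $\nabla\psi$ have polynomial growth.

Let $\varphi\in U_1$. The functions $\psi,\varphi$ and their gradients are
bounded near $x=0$, and $\varphi,\nabla\varphi$ decay exponentially. So the
boundary terms in Green's formula on $\delta<r<R$ tend to zero as $\delta\to0$
and $R\to\infty$. We obtain
\[
2\eta_\psi(T\varphi)=\int\psi\,(\Delta+g)\overline\varphi\,dx
=\int\overline\varphi\,(\Delta+g)\psi\,dx=0 .
\]
The continuous functional $\eta_\psi\circ T$ vanishes on $U_1$, so it is zero by
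Proposition \ref{dense}.
\end{proof}

\subsection{The main result}\label{main}
For $d\in\N_0$ put $\lambda_d=-\kappa^2/(2d+n-2)^2$.

\begin{theorem*}
For every even $n\geq4$ and every $\kappa>0$,
\[
\Spec_{\SH_+}\{S_\kappa\}=\{\lambda_d\mid d\in\N_0\}\cup[0,\infty),\qquad
\Spec_{\SH_-}\{S_\kappa\}=(0,\infty).
\]
\end{theorem*}

\begin{proof}
By Lemma \ref{phys} with $P=1$, every $\lambda>0$ is in the spectrum, and so is
$\lambda=0$ if $c>0$. Two cases remain.

\textbf{The case of $\lambda\in\C\setminus[0,\infty)$.} Write $\lambda=-z^2$
with $\re z>0$. Identity \eqref{key} becomes
\[
T(e^{-zr}p)=e^{-zr}(c-M_z)p .
\]
By Lemma \ref{half}, $c$ is an eigenvalue of $M_z$ on $\cO$ exactly when
$c=z(2d+n-2)$ for some $d$, that is, when $c>0$ and $\lambda=\lambda_d$.

If $c$ is not an eigenvalue, then $TU_z=U_z$, since $M_z$ is diagonalizable.
Every solution vanishes on this dense subspace, so $\Sol(\lambda)=0$.

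If $c$ is an eigenvalue, choose $0\neq\psi\in U_z\subset W$ with $T\psi=0$. Here
$\lambda$ is real, so $T$ is symmetric and
$\eta_\psi(T\varphi)=\langle T\psi,\varphi\rangle=0$ for all $\varphi\in W$. Thus
$\Sol(\lambda)\neq0$.

\textbf{The case of $\lambda=0$ and $c<0$.} Let $\eta\in\Sol(0)$. For
$p\in\cO_d$ and real $z>0$ put
\[
f_p(z)=\eta(e^{-zr}p).
\]
Up to a power of $z$, the function $e^{-zr}p$ is the dilation of $e^{-r}p$ by
$z$. This has two consequences. First, it is a smooth $W$-valued function of
$z$, and $f_p'(z)=-\eta(re^{-zr}p)$. Second, each defining seminorm
$\|D(e^{-zr}p)\|$ is a constant times a power of $z$, because $D$ is
homogeneous. Since $\eta$ is continuous, $f_p(z)=O(z^{-m})$ as $z\to0$, for some
$m$.

We show by induction on $d$ that $f_p=0$. As $r\Delta p\in\cO_{d-1}$, we may
assume that $f_{r\Delta p}=0$. Applying $\eta$ to \eqref{key} then gives
\[
-z^2f_p'+\bigl(c-(2d+n-2)z\bigr)f_p=0,
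\]
and therefore $f_p(z)=A\,z^{-(2d+n-2)}e^{-c/z}$ for a constant $A$. Since $c<0$,
the bound as $z\to0$ forces $A=0$. Taking $z=1$, we see that $\eta$ vanishes on
the dense subspace $U_1$. Thus $\Sol(0)=0$.
\end{proof}

\subsection{The solution spaces}\label{solspaces}
We use the standard facts that the $\cY^\ell$ are pairwise inequivalent
irreducible representations of $SO(n-1)$, and that
$\C[x]=\bigoplus_\ell\C[r^2]\cY^\ell$. They imply
\begin{equation}\label{harm}
\cO_d=\bigoplus_{\ell\leq d}r^{d-\ell}\cY^\ell=r\cO_{d-1}\oplus\cY^d .
\end{equation}
Let $\Sol(\lambda)_\ell$ be the $\cY^\ell$-isotypic component of $\Sol(\lambda)$.

\begin{proposition*}
Let $\lambda$ be in the spectrum of the Schr\"odinger family in $W$. If
$\lambda=\lambda_d$ and $\ell>d$, then $\Sol(\lambda)_\ell=0$. In all other cases
\[
\Sol(\lambda)_\ell=\{\eta_{u_\ell P}\mid P\in\cY^\ell\}\simeq\cY^\ell .
\]
\end{proposition*}

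\begin{proof}
\textbf{The case of $\lambda\geq0$.} By \eqref{key} with $z=1$, for
$p\in\cO_{d-1}$ the function $e^{r}T(e^{-r}p)$ equals $(1+\lambda)rp$ plus terms
of degree less than $d$. By \eqref{harm} and induction on the degree,
\[
U_1=TU_1+\sum_\ell e^{-r}\cY^\ell .
\]
So a solution is determined by its restrictions to the spaces $e^{-r}\cY^\ell$,
and each $\cY^\ell$ occurs in $\Sol(\lambda)$ at most once. Lemma \ref{phys}
supplies one copy.

\textbf{The case of $\lambda=\lambda_d$.} Put $z=\sqrt{-\lambda}$ and let $Z$ be
the kernel of $T$ in $U_z$. By \eqref{key} and Lemma \ref{half},
$U_z=Z\oplus TU_z$, and $Z\simeq\cO_d$ as a representation of $SO(n-1)$. A
solution is determined by its restriction to $Z$, so
$\dim\Sol(\lambda)\leq\dim Z$. Hence the injection $\psi\mapsto\eta_\psi$ of $Z$
into $\Sol(\lambda)$ is an isomorphism, and \eqref{harm} gives the
multiplicities. Finally, $M_z$ preserves $\C[r]P$ for $P\in\cY^\ell$. So the
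element of $Z$ that corresponds to $r^{d-\ell}P$ has the form $u(r)P$ with $u$
entire, and by \eqref{radial} it is a multiple of $u_\ell P$.
\end{proof}

\begin{remark*}
We have $T=r\bigl(\lambda-(-\Delta-c/r)\bigr)$. For $n=4$ the solutions described
above on the upper half cone are therefore the usual physical solutions for
$H_{phys}$. On the lower half cone they are the scattering wave functions of the
repulsive Coulomb operator $-\Delta+\kappa/r$.
\end{remark*}

\begin{thebibliography}{99}

\bibitem{BK} A.~O. Barut and H. Kleinert,
\textit{Transition probabilities of the hydrogen atom from noncompact dynamical
groups}, Phys. Rev. \textbf{156} (1967), 1541--1545.

\bibitem{BS} J. Bernstein and E. Subag,
\textit{A new model for the quantum mechanics of the hydrogen atom},
arXiv:2603.14969 (2026).

\bibitem{BS2} J. Bernstein and E. Subag,
\textit{The Cartan--Schr\"odinger family of Lie algebras},
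arXiv:2612.00281 (2026).

\bibitem{Brif} C. Brif,
\textit{SU(2) and SU(1,1) algebra eigenstates: a unified analytic approach to
coherent and intelligent states}, arXiv:quant-ph/9701003 (1997).

\bibitem{KM07} T. Kobayashi and G. Mano,
\textit{The inversion formula and holomorphic extension of the minimal
representation of the conformal group}, in: Harmonic Analysis, Group
Representations, Automorphic Forms and Invariant Theory, World Scientific, 2007;
arXiv:math/0607007.

\bibitem{KM11} T. Kobayashi and G. Mano,
\textit{The Schr\"odinger model for the minimal representation of the indefinite
orthogonal group $O(p,q)$}, Mem. Amer. Math. Soc. \textbf{213} (2011), no.~1000;
arXiv:0712.1769.

\bibitem{KO} T. Kobayashi and B. {\O}rsted,
\textit{Analysis on the minimal representation of $O(p,q)$. III. Ultrahyperbolic
equations on $\R^{p-1,q-1}$}, Adv. Math. \textbf{180} (2003), 551--595;
arXiv:math/0111086.

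\bibitem{Meng} G. Meng,
\textit{Euclidean Jordan algebras, hidden actions, and J-Kepler problems},
J. Math. Phys. \textbf{52} (2011), 112104.

\bibitem{Paul} T. Paul,
\textit{Functions analytic on the half-plane as quantum mechanical states},
J. Math. Phys. \textbf{25} (1984), 3252.

\bibitem{Turbiner} A.~V. Turbiner,
\textit{One-dimensional quasi-exactly solvable Schr\"odinger equations},
arXiv:1603.02992 (2016).

\end{thebibliography}
\end{document}
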